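\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Lindeberg theorem on periodic orbits]{A Short Proof of the Lindeberg Theorem on Periodic Orbits under Specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lindeberg-type central limit theorem of Denker, Senti and Zhang for ergodic sums on periodic orbits. The theorem and its converse both follow from one asymptotic formula for the characteristic function, and the Lindeberg--Feller theorem is not assumed. Two of the three original oscillation hypotheses are not needed. The argument also gives the companion theorem for local specification.
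\end{abstract}
\maketitle

\section{Central limit theorems on periodic orbits}\label{sec:1}

The central limit theorem (CLT) for ergodic sums is usually derived from a mixing property of an invariant measure, for example by martingale approximation (\cite{Gor69}) or from a spectral gap (see \cite{HenHer01}). Denker, Senti and Zhang \cite{DSZ} found a different route, based on Bowen's specification property (\cite{Bow71}). Thompson and Wang \cite{TW} later extended their technique to geodesic flows on rank one manifolds of non-positive curvature.

The setting is as follows. One draws $k$ orbit pieces from a finite list and joins them, by \textit{global specification}, into a periodic orbit. The resulting periodic points form an \textit{$\epsilon$-independent set}. An ergodic sum over such an orbit consists of $k$ \textit{block sums} and a contribution from the gaps between the blocks. A \textit{gap condition} makes this last contribution negligible. An \textit{oscillation condition} makes each block sum close to its \textit{model}, the sum along the orbit piece being shadowed. The models are independent under the uniform measure.

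The main theorem of \cite{DSZ} (Theorem A there, stated precisely as Theorem 3.4) assumes the gap condition and bounds on the first and second moments of the oscillations. It asserts that the Lindeberg condition for the block sums implies the CLT, and that the converse holds under a third, uniform, oscillation condition. We prove it in the following stronger form (see Theorem~\ref{theo:global} and Remark~\ref{rem:compare}).

\begin{theoremA}
Along a sequence of $\epsilon_l$-independent sets whose number of blocks tends to infinity, suppose that the observables satisfy the first-moment oscillation condition~\eqref{eq:osc} and the gap condition~\eqref{eq:gap}. Then the Lindeberg condition~\eqref{eq:lind} is equivalent to the CLT~\eqref{eq:clt}.
\end{theoremA}

The proof in \cite{DSZ} applies the Lindeberg--Feller theorem to the models. To do so it shows that block sums and models have asymptotically the same total variance, and it carries the Lindeberg condition from each array to the other. For the converse it also compares the variances of the individual blocks, by permuting the orbit pieces cyclically, in order to obtain asymptotic negligibility. The approach of \cite{TW} likewise transports the classical theorem from a product space.

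None of these three comparisons is needed. For the centered and normalized block sums $\xi_1,\dots,\xi_k$ we consider the single quantity
$$z(t)=\sum_{j=1}^k\E\big(e^{it\xi_j}-1\big).$$
It detects the Lindeberg condition whether or not the $\xi_j$ are independent. Since $e^{itx}$ is Lipschitz in $x$, it is also stable under $L^1$ perturbations, which variances and Lindeberg sums are not. Finally, the models are identically distributed, so the characteristic function of the ergodic sum is close to $(1+z(t)/k)^k$, and hence to $e^{z(t)}$. This gives both implications at once. The only limit theorem we quote is L\'evy's continuity theorem.

The coupling of block sums with models is taken from \cite{DSZ}. The quantity $z(t)$ is classical: $e^{z(t)}$ is the characteristic function of an accompanying infinitely divisible law (see \cite{GneKol54}), and the short computation in Proposition~\ref{prop:exponent} comes from Feller's treatment of the Lindeberg condition (\cite[XV.6]{Fel71}). The contribution of this note is to apply the coupling directly to $z(t)$, so that the second moments of the models never enter.

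Under \textit{local specification} there are no gaps, but the models need not be identically distributed. A small change in the argument gives Theorem C of \cite{DSZ}, again without its second-moment hypothesis (see Theorem~\ref{theo:local}).

\begin{theoremB}
Along a sequence of locally $\epsilon_l$-independent sets, suppose that the observables satisfy the first-moment oscillation condition. Then the Lindeberg condition is equivalent to the CLT together with asymptotic negligibility of the block sums.
\end{theoremB}

The applications in \cite{DSZ} to measures of maximal entropy are not revisited here.

\textbf{Structure of the paper.}
Section~\ref{sec:2} fixes the notation. Theorem~A is proved in Section~\ref{sec:global}, which ends with an example where the variances of block sums and models are not comparable. Theorem~B is proved in Section~\ref{sec:local}.

\section{Notations and definitions}\label{sec:2}

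We keep the notation of \cite{DSZ}, except that $i$ is reserved for the imaginary unit. Let $(X,d)$ be a compact metric space and let $T:X\to X$ be continuous. The set $P_n$ of fixed points of $T^n$ is assumed finite for each $n$, and $P:=\bigcup_nP_n$. Bowen balls and Birkhoff sums are written
$$B^n_\epsilon(x):=\{y\in X: d(T^mx,T^my)<\epsilon\text{ for }0\leqslant m<n\},$$
$$S_a^nh:=\sum_{m=a}^{a+n-1}h\circ T^m,\qquad S^nh:=S^n_0h.$$
For an observable $h:Y\to\mathbb R$, where $Y=P$ or $Y=X$, the \emph{oscillation} at $x\in Y$ is
$$\omega_a^n(h,\epsilon,x):=\sup\big\{|S_a^nh(x)-S^nh(y)|: y\in B^n_\epsilon(T^ax)\cap Y\big\}.$$

The uniform probability on a finite set $\cP$ is $\nu_{\cP}$. Expectation and variance are denoted by $\E$ and $\sigma^2$, and $\mathcal N$ is the standard normal distribution function. We use \emph{L\'evy's continuity theorem} (\cite[XV.3]{Fel71}) in this form: the distribution functions of real random variables $W_l$ converge pointwise to $\mathcal N$ if and only if $\E e^{itW_l}\to e^{-t^2/2}$ for every $t\in\mathbb R$.

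\subsection{Specification}

The system has \emph{global specification} if, for each $\epsilon>0$ and all sufficiently large $M$, the following holds: whenever $k,n\in\mathbb N$ and $x_1,\dots,x_k\in X$, some $p\in P_{k(n+M)}$ satisfies
\begin{equation}\label{eq:shadow}
T^{a_j}p\in B^n_\epsilon(x_j)\quad(1\leqslant j\leqslant k),\qquad\text{where } a_j:=(j-1)(n+M).
\end{equation}
\emph{Local specification} asks for such a point with $M=0$, but only when $n\geqslant N(\epsilon)$ and $d(T^nx_j,x_{j+1})<\delta(\epsilon)$ for all $j$ modulo $k$, for suitable $N(\epsilon)\in\mathbb N$ and $\delta(\epsilon)>0$.

These properties serve to produce the independent sets defined below (see \cite[Propositions 3.2 and 4.2]{DSZ}). The limit theorems, here as in \cite{DSZ}, concern any given sequence of such sets and make no further use of specification.

\section{The CLT under global specification}\label{sec:global}

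We begin with the sets on which the ergodic sums are sampled.

\begin{definition}[$\epsilon$-Independence, \cite{DSZ}]\label{def:global}
A set $\cP\subset P_{k(n+M)}$ is \emph{$\epsilon$-independent} if it is the image of an injective map $\Phi$ on $E^k$ such that $p=\Phi(x_1,\dots,x_k)$ always satisfies \eqref{eq:shadow}. Here $E$ is a subset of $P_{n+M}$ for which the balls $B^n_{3\epsilon}(x)$, $x\in E$, cover $P_{k(n+M)}$.
\end{definition}

The next proposition restates the Lindeberg condition. It assumes no independence.

\begin{proposition}\label{prop:exponent}
For each $l$ let $\xi_1,\dots,\xi_k$ be real random variables (which, like $k$, depend on $l$) with $\E\xi_j=0$ and $\sum_j\E\xi_j^2=1$. Put
$$z_l(t):=\sum_{j=1}^k\E\big(e^{it\xi_j}-1\big),\qquad L_l(\eta):=\sum_{j=1}^k\E\big(\xi_j^2\,\mathbf 1_{\{|\xi_j|>\eta\}}\big).$$
Then
\begin{equation}\label{eq:bounded}
|z_l(t)|\leqslant\sum_{j=1}^k\big|\E e^{it\xi_j}-1\big|\leqslant \frac{t^2}2 .
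\end{equation}
Moreover, $L_l(\eta)\to0$ for all $\eta>0$ if and only if $e^{z_l(t)}\to e^{-t^2/2}$ for all $t\in\mathbb R$.
\end{proposition}

\begin{proof}
The bound \eqref{eq:bounded} follows from $|e^{iu}-1-iu|\leqslant u^2/2$. With $\rho(u):=e^{iu}-1-iu+u^2/2$ we have
$$z_l(t)+\frac{t^2}2=\sum_{j=1}^k\E\rho(t\xi_j).$$
Taylor's formula gives $|\rho(u)|\leqslant\min\{|u|^3,u^2\}$, so this sum has modulus at most $\eta|t|^3+t^2L_l(\eta)$. Letting $l\to\infty$ and then $\eta\to0$ proves the forward implication.

Conversely, if $e^{z_l(t)}\to e^{-t^2/2}$, taking moduli gives $\re z_l(t)\to-t^2/2$. The function $\re\rho(u)=\cos u-1+u^2/2$ is nonnegative, and it is at least $u^2/2-2\geqslant u^2/4$ for $|u|\geqslant3$. The choice $t=3/\eta$ therefore yields
\[
\frac{t^2}4L_l(\eta)\leqslant\re z_l(t)+\frac{t^2}2\longrightarrow0.\qedhere
\]
\end{proof}

Now let $\cP_l\subset P_{k_l(n_l+M_l)}$ be $\epsilon_l$-independent sets and let $h_l:P\to\mathbb R$. We drop the index $l$ from $\epsilon,k,n,M,h$, and take expectations and variances with respect to $\nu_{\cP_l}$. The total variance is $s_l^2:=\sum_{j=1}^k\sigma^2(S^n_{a_j}h)$, which is understood to be positive. The normalized block sums and the normalized ergodic sum are
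$$\xi_j:=\frac{S^n_{a_j}h-\E S^n_{a_j}h}{s_l},\qquad W_l:=\frac{S^{k(n+M)}h-\E S^{k(n+M)}h}{s_l}.$$
The $\xi_j$ satisfy the hypotheses of Proposition~\ref{prop:exponent}, and $z_l$, $L_l$ refer to them.

\begin{theorem}\label{theo:global}
Suppose that, as $l\to\infty$, one has $k\to\infty$,
\begin{equation}\label{eq:osc}
\Omega_l:=\frac1{s_l}\sum_{j=1}^k\E\,\omega^n_{a_j}(h,\epsilon,\cdot)\longrightarrow0
\end{equation}
and
\begin{equation}\label{eq:gap}
\Gamma_l:=\frac1{s_l}\,\sigma\bigg(\sum_{j=1}^kS^M_{a_j+n}h\bigg)\longrightarrow0 .
\end{equation}
Then the Lindeberg condition
\begin{equation}\label{eq:lind}
\lim_{l\to\infty}L_l(\eta)=0\qquad\text{for all }\eta>0
\end{equation}
is necessary and sufficient for the CLT
\begin{equation}\label{eq:clt}
\lim_{l\to\infty}\nu_{\cP_l}(\{W_l\leqslant t\})=\mathcal N(t)\qquad\text{for all }t\in\mathbb R.
\end{equation}
\end{theorem}

\begin{proof}
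By Proposition~\ref{prop:exponent} and the continuity theorem it suffices to show, for each fixed $t$, that
\begin{equation}\label{eq:key}
\E e^{itW_l}=e^{z_l(t)}+o(1).
\end{equation}

Since $\Phi:E^k\to\cP_l$ is a bijection, the coordinates $x_1,\dots,x_k$ of $\Phi^{-1}(p)$ are independent and uniform on $E$ when $p$ is uniform on $\cP_l$. Hence the models
$$\zeta_j:=\frac{S^nh(x_j)-\E S^nh(x_j)}{s_l}$$
are independent and identically distributed. By \eqref{eq:shadow} we have $|S^n_{a_j}h(p)-S^nh(x_j)|\leqslant\omega^n_{a_j}(h,\epsilon,p)$. Centering at most doubles an $L^1$ norm, so
\begin{equation}\label{eq:couple}
\sum_{j=1}^k\E|\xi_j-\zeta_j|\leqslant2\Omega_l .
\end{equation}
The difference $W_l-\sum_j\xi_j$ is the centered sum over the gaps divided by $s_l$, and has $L^2$ norm $\Gamma_l$. Thus $\E|W_l-\sum_j\zeta_j|\leqslant\Gamma_l+2\Omega_l$.

Put $w_l:=\sum_j\E(e^{it\zeta_j}-1)$. Its $k$ terms are equal, so $\E e^{it\zeta_j}=1+w_l/k$, and by independence $\E e^{it\sum_j\zeta_j}=(1+w_l/k)^k$. From $|e^{iu}-e^{iv}|\leqslant|u-v|$ we obtain
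$$\Big|\E e^{itW_l}-\Big(1+\frac{w_l}k\Big)^k\Big|\leqslant|t|(\Gamma_l+2\Omega_l)\qquad\text{and}\qquad|w_l-z_l(t)|\leqslant2|t|\Omega_l .$$
Both bounds tend to $0$. In particular $w_l$, like $z_l(t)$, stays bounded by \eqref{eq:bounded}. As $(1+w/k)^k\to e^w$ uniformly on bounded subsets of $\mathbb C$,
\[
\E e^{itW_l}=e^{w_l}+o(1)=e^{z_l(t)}+o(1).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
Theorem~\ref{theo:global} contains both parts of \cite[Theorem 3.4]{DSZ}. That theorem also assumes $k\to\infty$, and its gap condition, Lindeberg condition and CLT are exactly \eqref{eq:gap}, \eqref{eq:lind} and \eqref{eq:clt}. Its oscillation condition is
\begin{equation}\label{eq:old}
\frac1{s_l^r}\sum_{j=1}^k\E\big(\omega^n_{a_j}(h,4\epsilon,\cdot)^r\big)\longrightarrow0,\qquad r=1,2,
\end{equation}
and for necessity it further requires
\begin{equation}\label{eq:olduniform}
\E\big(\omega^n_0(h,2\epsilon,\cdot)^2\big)\big/\sigma^2(S^nh)\longrightarrow0 .
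\end{equation}
The oscillation is nondecreasing in the radius, so the case $r=1$ of \eqref{eq:old} already implies \eqref{eq:osc}.
\end{remark}

\begin{remark}
Under our hypotheses the variances of block sums and models need not be comparable. Let $T$ be the shift on binary sequences $y=y_0y_1\dots$, with $d(y,y')=2^{-\min\{m:\,y_m\neq y'_m\}}$. Take $\epsilon=M=1$ and $k=n=l$, and set
$$E:=\{(u1)^\infty:u\in\{0,1\}^l\},$$
$$\Phi\big((u_11)^\infty,\dots,(u_l1)^\infty\big):=(u_10\,u_20\cdots u_l0)^\infty .$$
The image $\cP_l$ of $\Phi$ is $\epsilon$-independent. On $P$ define
$$h(y):=(-1)^{y_0}+2^{l/2}\,\mathbf 1_{\{y=1^\infty\}}.$$
No orbit from $\cP_l$ meets the fixed point $1^\infty$. So the gap sums are constant and each block sum is a sum of $l$ independent fair signs. This gives $\Gamma_l=0$, $s_l=l$ and $L_l(\eta)\leqslant\eta^{-2}\sum_j\E\xi_j^4\leqslant3/(\eta^2l)$.

The oscillation $\omega^n_{a_j}(h,\epsilon,\cdot)$ equals $l2^{l/2}$ on the event $\{u_j=1^l\}$, which has probability $2^{-l}$, and vanishes elsewhere. Hence $\Omega_l=l2^{-l/2}\to0$ and Theorem~\ref{theo:global} applies. But each of these oscillations has second moment $l^2$, so \eqref{eq:olduniform} and the case $r=2$ of \eqref{eq:old} both fail. Moreover $\sigma(S^nh(x_j))\sim l$, so that $\sum_j\E\zeta_j^2\sim l$, whereas $\sum_j\E\xi_j^2=1$.
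\end{remark}

\section{The CLT under local specification}\label{sec:local}

In this section $M=0$, so $a_j=(j-1)n$, and each block has its own list of orbit pieces and its own observable.

\begin{definition}[Local $\epsilon$-Independence, \cite{DSZ}]\label{def:local}
Let $A\in\bigvee_{j=0}^{k-1}T^{-jn}\mathcal U$, where $\mathcal U$ is a family of open sets. A finite set $\cP\subset P$ is \emph{locally $\epsilon$-independent} with respect to $A$ if it is the image of an injective map $\Phi$ on a product $E_1\times\dots\times E_k$, with $E_j\subset T^{a_j}A$, such that $p=\Phi(x_1,\dots,x_k)$ always satisfies \eqref{eq:shadow}.
\end{definition}

Let $\cP_l$ be locally $\epsilon_l$-independent sets, and let $h_j=h_{l,j}:Y\to\mathbb R$ for $1\leqslant j\leqslant k$. The domain $Y$ is understood to contain the sets $E_j$. The same convention is implicit in \cite[Theorem 4.3]{DSZ}, whose proof evaluates the observables on these sets. Define $s_l$, $\xi_j$, $z_l$, $L_l$ and $\Omega_l$ as in Section~\ref{sec:global}, with $h_j$ in the $j$-th block, and put $W_l:=\sum_j\xi_j$.

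\begin{theorem}\label{theo:local}
Suppose that $\Omega_l\to0$. Then the Lindeberg condition \eqref{eq:lind} holds if and only if the CLT \eqref{eq:clt} holds and the array is asymptotically negligible, that is,
\begin{equation}\label{eq:negl}
\delta_l(\eta):=\max_{1\leqslant j\leqslant k}\nu_{\cP_l}(\{|\xi_j|\geqslant\eta\})\longrightarrow0\qquad\text{for all }\eta>0 .
\end{equation}
\end{theorem}

\begin{proof}
Since $\delta_l(\eta)\leqslant\eta^{-2}L_l(\eta/2)$, the Lindeberg condition implies \eqref{eq:negl}. It therefore suffices, as before, to prove \eqref{eq:key} assuming \eqref{eq:negl}.

Fix $t$ and put $\varphi_j:=\E e^{it\xi_j}$. The models $\zeta_j$, now formed from $S^nh_j(x_j)$, are independent and satisfy \eqref{eq:couple}. For complex numbers in the closed unit disc, telescoping gives $|\prod_j\alpha_j-\prod_j\beta_j|\leqslant\sum_j|\alpha_j-\beta_j|$. Hence
$$\Big|\E e^{itW_l}-\prod_j\varphi_j\Big|\leqslant\Big|\E e^{itW_l}-\E e^{it\sum_j\zeta_j}\Big|+\Big|\prod_j\E e^{it\zeta_j}-\prod_j\varphi_j\Big|\leqslant4|t|\Omega_l .$$
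If $\re w\leqslant0$, then $|e^w|\leqslant1$ and $|e^w-1-w|\leqslant|w|^2/2$. Taking $w=\varphi_j-1$, telescoping again and using \eqref{eq:bounded}, we get
$$\Big|\prod_j\varphi_j-e^{z_l(t)}\Big|\leqslant\frac12\sum_j|\varphi_j-1|^2\leqslant\frac{t^2}4\max_j|\varphi_j-1|\leqslant\frac{t^2}4\big(|t|\eta+2\delta_l(\eta)\big).$$
Letting $l\to\infty$ and then $\eta\to0$ proves \eqref{eq:key}.
\end{proof}

\end{document}
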